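\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}

\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\uE}{\overline{E}}
\newcommand{\lE}{\underline{E}}
\newcommand{\uP}{\overline{P}}
\newcommand{\lP}{\underline{P}}
\newcommand{\uQ}{\overline{Q}}
\newcommand{\uT}{\overline{\mathrm{T}}}
\newcommand{\uH}{\overline{\mathrm{H}}}
\newcommand{\uS}{\overline{\mathrm{S}}}
\newcommand{\uR}{\overline{R}}
\newcommand{\Est}{\overline{E}_{\mathrm{st}}}
\newcommand{\Pst}{\overline{P}_{\mathrm{st}}}
\newcommand{\Eb}{\overline{E}_{\leftarrow}}
\newcommand{\ind}[1]{\mathbb{I}_{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\title[A maximal inequality for imprecise Markov chains]{A maximal inequality for imprecise Markov chains:\\ point-wise ergodic theorems with infinite memory and general state spaces}
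\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a maximal ergodic inequality that holds in every imprecise Markov chain, with no assumption of stationarity, recurrence or mixing. It controls the time averages of a gamble by its limit upper expectation in a chain that may be restarted, and it is sharp up to a constant factor. We use it to remove both finiteness assumptions from the point-wise ergodic theorem of de Cooman, De Bock and Lopatatzidis. For countably generated Perron--Frobenius-like chains on general state spaces whose stationary upper expectation is continuous, we bound almost surely the time averages of arbitrary bounded measurable functions of the entire observed trajectory, and of unbounded ones under a moment condition. The chain need not converge at any rate, and the functions need not forget the past. We also obtain an ergodic theorem for monotone imprecise chains, such as queues, that requires no convergence assumption at all.
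\end{abstract}

\maketitle

\section{Introduction}
In Ref.~\cite{CHQ}, de Cooman, Hermans and Quaeghebeur studied Markov chains whose transition probabilities may be picked from given sets, anew at each step and in a way that depends on the whole history. Such an imprecise Markov chain is called Perron--Frobenius-like when the upper expectation of $f(X_n)$ tends to a limit $\uE_\infty(f)$ that does not depend on the initial state. De Cooman, De Bock and Lopatatzidis \cite{CBL} then showed that, on a finite state space, this property implies
\begin{equation}\label{eq:finite}
\limsup_{n\to\infty}\frac1n\sum_{t=1}^nf(X_t)\leq\uE_\infty(f)\quad\text{almost surely},
\end{equation}
and they extended this to functions of a fixed number of consecutive states. They closed by asking about functions of the entire trajectory, and by pointing to queues, whose state spaces are often infinite, as a field of application.

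Both extensions meet the same obstacle. The proof of \eqref{eq:finite} relies on the convergence to $\uE_\infty$ being uniform and exponentially fast. The later work that we know of also keeps the state space finite, or makes quantitative or very strong continuity assumptions. Expected time averages in finite chains are studied in Refs.~\cite{TB,SQK}. For sublinear expectations, Huang, Liu, Peng and Qu \cite{HLPQ} prove a strong law under exponential mixing and a second moment, and Zhao and Zhao \cite{ZZ} obtain exponential convergence from a geometric drift condition. For controlled processes, path-wise results have been obtained under moment conditions on a Lyapunov function or on hitting times \cite{CMS,Ara}. The ergodic theorems in Refs.~\cite{CMM,FZ} need no rate, but they assume continuity of the upper probability on the space of \emph{paths}, which already fails for a coin with an imprecise bias.

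The classical theorems of Birkhoff, Maker \cite{Maker} and Breiman \cite{Breiman} need no rates, because a maximal inequality disposes of errors that are merely small in the mean. That inequality concerns a single invariant measure, whereas the processes compatible with an imprecise Markov chain are typically non-stationary and mutually singular.

Our aim is to supply a maximal inequality for imprecise Markov chains, and to use it to remove both finiteness assumptions. The main result is Theorem~\ref{thm:main}. It concerns a stationary, countably generated, Perron--Frobenius-like chain on a general state space, for which the \emph{one-time} model $\uE_\infty$ is continuous. It states that for \emph{every} bounded measurable function $F$ of finite strings of states, almost surely,
\begin{equation}\label{eq:intro}
\limsup_{n\to\infty}\frac1n\sum_{t=1}^nF(X_1,\dots,X_t)
\leq\lim_{m\to\infty}\lim_{n\to\infty}\Est\Big(\max_{m\leq\ell\leq n}F(X_{n-\ell+1},\dots,X_n)\Big).
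\end{equation}
If $F$ depends on the last state only, this is \eqref{eq:finite}, now on a general state space. For precise chains, it yields the theorem of Maker and Breiman. To our knowledge, \eqref{eq:intro} is new even for an imprecise coin. It answers the question in Ref.~\cite{CBL} for dependence on the entire trajectory observed so far. Functions of the infinite future are not treated here.

The idea behind the proof is as follows. An adversary who is allowed to restart the chain, and who wants $f$ to be large at one distant time, can attempt a large deviation on each time scale in turn, beginning with the largest. The upper probabilities of these deviations must therefore be summable over the scales, and this summability replaces a rate of convergence.

After recalling the basic notions in Section~\ref{sec:basic}, we turn this idea into a maximal ergodic theorem in Section~\ref{sec:maximal}. In Section~\ref{sec:restart} we show that restarts bring the adversary no advantage in monotone chains, which gives an imprecise counterpart of Loynes's theorem \cite{Loynes}, and only a bounded advantage under a minorisation condition. Section~\ref{sec:pf} derives such a condition from the Perron--Frobenius-like character. We prove the main result in Section~\ref{sec:main}, where we also show that neither its continuity nor its moment assumption can be dropped, and we discuss it in Section~\ref{sec:conclusion}.

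\section{Basic notions for imprecise Markov chains}\label{sec:basic}
We follow Ref.~\cite{CBL}, but allow the state space $\X$ to be any measurable space, and work with upper rather than lower expectations.

\subsection{Local models}
A \emph{gamble} is a bounded measurable real function. An \emph{upper expectation} is a real functional $\uE$ on the gambles such that
\begin{enumerate}[label=UE\arabic*.,ref=UE\arabic*,leftmargin=*]
\item\label{ue1} $\uE(g)\leq\sup g$;
\item $\uE(g+h)\leq\uE(g)+\uE(h)$;
\item\label{ue3} $\uE(\lambda g)=\lambda\uE(g)$ for $\lambda\geq0$;
\item\label{ue4} $\uE(g_j)\uparrow\uE(g)$ whenever the gambles $g_j$ increase point-wise to the gamble $g$.
\end{enumerate}
The upper envelope of any non-empty set of probability measures is an example, and \ref{ue4} is automatic when $\X$ is finite. Upper expectations are monotone and commute with the addition of constants. With $\lE(g)\coloneqq-\uE(-g)$, they satisfy $\uE(g+h)\geq\uE(g)+\lE(h)$. For unbounded measurable $g\geq0$ we let $\uE(g)\coloneqq\sup_k\uE(g\wedge k)$.

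A \emph{situation} is a finite string $s=x_{1:n}\in\X^n$, and $\square$ is the empty string. A \emph{process} is a real function on the situations that is measurable on each $\X^n$. An \emph{imprecise Markov chain} consists of upper expectations $\uE_1$ and $\uQ(\cdot\vert x)$, $x\in\X$. We let $\uQ(\cdot\vert\square)\coloneqq\uE_1$ and $\uQ(\cdot\vert x_{1:n})\coloneqq\uQ(\cdot\vert x_n)$, and for gambles $g$ and bounded processes $F$ we define
\[
\uT g(x)\coloneqq\uQ(g\vert x)\quad\text{and}\quad\uH F(s)\coloneqq\uQ(F(s\,\cdot)\vert s).
\]
We assume that $\uH F$ is always measurable, which is no restriction for countable $\X$.

\subsection{Global models}
Let $X_1,X_2,\dots$ be the coordinates on the set of paths $\X^\N$, and let $\theta$ be the left shift. A gamble or event that depends measurably on $X_{1:n}$ only, for some $n$, is \emph{finitary}. For such a gamble $g$, we let $\uE(g\vert s)$ be the value of $g$ in $s$ if $s$ has length at least $n$, and otherwise we use the backward recursion $\uE(g\vert s)\coloneqq\uQ(\uE(g\vert s\,\cdot)\vert s)$. The functionals $\uE(\cdot\vert s)$ inherit \ref{ue1}--\ref{ue4} on each $\X^n$. We omit the condition when $s=\square$, and write $\uE_t(g)\coloneqq\uE(g(X_t))=\uE_1(\uT^{t-1}g)$.

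By a \emph{supermartingale} we mean a process $M$ with values in $[0,1]$ such that $\uH M\leq M$. The upper probability of a set of paths $B$ is
\[
\uP(B\vert s)\coloneqq\inf\{M(s)\colon \liminf\nolimits_nM(X_{1:n})\geq1\text{ on all paths in $B$ that go through $s$}\},
\]
where $M$ ranges over the supermartingales. For finite $\X$ this is equivalent to the definition in Ref.~\cite{CBL}. A statement holds \emph{almost surely} if it fails only on a set $B$ with $\uP(B)=0$. By Fatou's lemma, it then holds with probability one for every stochastic process whose initial and transition probabilities are dominated by the local models. We call such processes \emph{compatible}.

We call an event \emph{open} if it is a countable union of finitary events. The next two lemmas are standard in game-theoretic probability \cite{SV,TBC,CBL}. We include proofs for the present setting.

\begin{lemma}\label{lem:basic}
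\begin{enumerate}[label=\upshape(\roman*),leftmargin=*]
\item $\uP$ is monotone and countably subadditive.
\item If the finitary events $B_j$ increase to $O$, then $\uP(O\vert s)=\lim_j\uE(\ind{B_j}\vert s)$. Hence, for open $O$, the function $u(x)\coloneqq\uP(O\vert x)$ is measurable, $\uP(O)=\uE_1(u)$, and $\uP(\theta^{-k}O\vert x)=\uT^ku(x)$ for all $k\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that by \ref{ue4}, $1\wedge\sum_jM_j$ is a supermartingale whenever the $M_j$ are.

For (ii), the process $\sup_j\uE(\ind{B_j}\vert\cdot)$ is a supermartingale by \ref{ue4}, and it is eventually $1$ on each path in $O$. This gives one inequality. Conversely, let $M$ be as in the definition of $\uP(O\vert s)$, and let $s'$ be a situation that extends $s$ and all of whose paths lie in $B_j$. Since $\inf M(s''\,\cdot)\leq M(s'')$ for every $s''$, we can, for any $\epsilon>0$, extend $s'$ to a path along which $M\leq M(s')+\epsilon$. Hence $M(s')\geq1$, and backward induction gives $M(s)\geq\uE(\ind{B_j}\vert s)$. The remaining claims hold for finitary events by the recursion, and pass to the limit by \ref{ue4}.
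\end{proof}

In particular, the first Borel--Cantelli lemma is available. We denote time averages by
\[
A_nF\coloneqq\frac1n\sum_{t=1}^nF(X_{1:t}),
\]
and identify a function $f$ on $\X$ with the process $x_{1:n}\mapsto f(x_n)$.

\begin{lemma}\label{lem:lag}
For any bounded process $F$ and $L\in\N$, almost surely $\limsup_nA_nF\leq\limsup_nA_n(\uH^LF)$.
\end{lemma}

\begin{proof}
It suffices to consider $L=1$ and $0\leq F\leq1$. The gambles $d_t\coloneqq F(X_{1:t+1})-\uH F(X_{1:t})$ satisfy $\lvert d_t\rvert\leq1$ and $\uE(d_t\vert X_{1:t})=0$. For $0<\eta\leq1$ this implies $\uE(e^{\eta d_t}\vert X_{1:t})\leq1+\eta^2$, and therefore $\uP(\sum_{t\leq n}d_t>2\eta n)\leq e^{-\eta^2n}$. Now use the Borel--Cantelli lemma.
\end{proof}

\section{A maximal ergodic theorem}\label{sec:maximal}
We associate with any imprecise Markov chain the operator
\[
\uS g\coloneqq\max\{\uT g,\uE_1(g)\}.
\]
It describes a chain in which the next state may always be drawn from the initial model instead. Because $\uS g\geq\uE_1(g)$, the sequence $\uE_1(\uS^nf)$ is non-decreasing. We call its limit
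\[
\uR(f)\coloneqq\lim_{n\to\infty}\uE_1(\uS^nf)
\]
the \emph{restart bound} of the gamble $f$. Restart problems of a related kind occur in the theory of bandits \cite{KV}.

\begin{theorem}[Maximal ergodic theorem]\label{thm:maximal}
Consider any imprecise Markov chain and any gamble $f$.
\begin{enumerate}[label=\upshape(\roman*),leftmargin=*]
\item Almost surely, $\limsup_nA_nf\leq\uR(f)$.
\item If $0\leq f\leq1$, then for all $0<\lambda\leq1$,
\[
\uP\Big(\sup_nA_nf>\lambda\Big)\leq\frac{40\,\uR(f)}{\lambda}\log_2\frac{64}{\lambda}.
\]
\end{enumerate}
\end{theorem}

The proof uses a non-linear relative of the filling scheme of Chacon and Ornstein \cite{CO}, and a one-sided form of Gordin's coboundary decomposition \cite{Gordin}. For a gamble $f\geq0$, let
\begin{equation}\label{eq:scheme}
G_0\coloneqq f,\qquad\Delta_L\coloneqq\uE_1(G_L),\qquad G_{L+1}\coloneqq(\uT G_L-\Delta_L)^+.
\end{equation}
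All $G_L$ and $\Delta_L$ are non-negative. By induction, $\uS^Lf=G_L+\sum_{m<L}\Delta_m$, so
\begin{equation}\label{eq:sum}
\uR(f)=\sum_{m\geq0}\Delta_m.
\end{equation}
Iterating $\uT G_L\leq G_{L+1}+\Delta_L$ and applying $\uE_1$, we also find that
\begin{equation}\label{eq:window}
\uE_t(G_L)\leq\sum_{m=L}^{L+t-1}\Delta_m.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
We may assume that $0\leq f\leq1$. Let $\rho\coloneqq\uR(f)$. We first show that for all $0<\epsilon\leq1$ and $k\in\N$,
\begin{equation}\label{eq:scales}
\sum_{j\geq0}\uP\big(A_{k2^j}f>\rho+2\epsilon\big)\leq\frac{5\rho}{\epsilon}\log_2\frac8\epsilon.
\end{equation}

Fix $n\geq1/\epsilon$ and let $N\coloneqq\lfloor\epsilon n\rfloor$, so $N\geq1$ and $\epsilon n/2\leq N\leq\epsilon n$. Define
\[
h\coloneqq\sum_{L<N}G_L\quad\text{and}\quad\xi\coloneqq f-\rho-G_N.
\]
Then $h\geq0$ and $\xi\leq1$. By subadditivity and \eqref{eq:sum},
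\[
\uT h\leq\sum_{L<N}(G_{L+1}+\Delta_L)\leq h-f+G_N+\rho=h-\xi.
\]
So Lemma~\ref{lem:square} below applies. Its variable $W_n$ dominates $\sum_{t\leq n}\xi(X_t)$, whence
\[
nA_nf\leq n\rho+W_n+\sum_{t\leq n}G_N(X_t).
\]
For $t\leq n$, Equation~\eqref{eq:window} gives
\[
\uE_t(h)\leq\sum_{m<2n}\min\{m+1,N\}\Delta_m\quad\text{and}\quad\uE_t(G_N)\leq\sum_{N\leq m<2n}\Delta_m.
\]
We apply Markov's inequality to $W_n^2$ and to $\sum_{t\leq n}G_N(X_t)$, and obtain
\begin{align}
\uP(A_nf>\rho+2\epsilon)
&\leq\frac{2}{\epsilon^2n}\sum_{m<2n}\min\{m+1,N\}\Delta_m+\frac1\epsilon\sum_{N\leq m<2n}\Delta_m\notag\\
&\leq\sum_{m<N}\frac{2(m+1)}{\epsilon^2n}\Delta_m+\frac3\epsilon\sum_{N\leq m<2n}\Delta_m.\label{eq:onescale}
\end{align}
Now add these bounds over all $n=k2^j\geq1/\epsilon$, and collect the coefficients of a fixed $\Delta_m$. It occurs in the first sum of \eqref{eq:onescale} only when $n\geq(m+1)/\epsilon$, so these coefficients add up to at most $4/\epsilon$. It occurs in the second sum only when $m/2<n\leq2m/\epsilon$, which happens for at most $\log_2(8/\epsilon)$ values of $j$.

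There remain at most $\log_2(2/\epsilon)$ values of $j$ with $k2^j<1/\epsilon$. Since $\uE_t(f)\leq\rho$ by \eqref{eq:window}, each of them contributes at most $\rho/(2\epsilon)$. By \eqref{eq:sum}, the total is at most $\frac\rho\epsilon\big(4+\frac72\log_2\frac8\epsilon\big)$, and \eqref{eq:scales} follows.

For (i), the Borel--Cantelli lemma and \eqref{eq:scales} show that, almost surely, $\limsup_jA_{k2^j}f\leq\rho$ for all $k\in\N$. Fix $K\in\N$. Every $n\geq K$ satisfies $k2^j\leq n<(k+1)2^j$ for some $j\geq0$ and $K\leq k<2K$, and then $A_nf\leq(1+\frac1K)A_{(k+1)2^j}f$. Hence $\limsup_nA_nf\leq(1+\frac1K)\rho$ almost surely, and we let $K\to\infty$.

For (ii), we may assume that $\rho\leq\lambda/4$, because otherwise the bound exceeds $1$. As $\sup_nA_nf\leq2\sup_jA_{2^j}f$, it suffices to use \eqref{eq:scales} with $k=1$ and $\epsilon=\lambda/8$.
\end{proof}

\begin{lemma}\label{lem:square}
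Let $\xi\leq1$ and $h\geq0$ be gambles with $\xi\leq h-\uT h$. Define $W_0\coloneqq0$ and $W_t\coloneqq(W_{t-1}+\xi(X_t))^+$. Then $\uE(W_n^2)\leq2\sum_{t=1}^n\uE_t(h)$.
\end{lemma}

\begin{proof}
Let $\Phi_0\coloneqq0$ and $\Phi_t\coloneqq W_t^2+2W_t\uT h(X_t)$. Either $W_t=0$ or $W_t-W_{t-1}=\xi(X_t)$, and in both cases $W_t^2-W_{t-1}^2\leq2W_t\xi(X_t)$. Together with $W_t\leq W_{t-1}+1$, this gives
\[
\Phi_t\leq W_{t-1}^2+2W_th(X_t)\leq\big[W_{t-1}^2+2W_{t-1}h(X_t)\big]+2h(X_t).
\]
Conditional on $X_{1:t-1}$, the term in brackets has upper expectation $\Phi_{t-1}$. Hence $\uE(\Phi_t)\leq\uE(\Phi_{t-1})+2\uE_t(h)$. Add these inequalities and use $W_n^2\leq\Phi_n$.
\end{proof}

The classical maximal inequality has no logarithm. Here it cannot be removed.

\begin{example}\label{ex:log}
Fix $N\geq2$ and $0<\epsilon<1/N$, and divide time into consecutive blocks of length $N$. Let $(Z_t)$ be a sequence of zeros and ones whose blocks are independent. For $2\leq k\leq N$, the $k$-th block is \emph{active} with probability $\epsilon N/k$, in which case it has ones in $k$ uniformly chosen positions. All other $Z_t$ are zero. Consider the precise chain $X_t\coloneqq Z_{1:t}$ on the strings with positive probability, and let $f(X_t)\coloneqq Z_t$.

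The first block is zero, so $\Delta_L=0$ for $L<N$, and therefore $\uS^Nf=\uT^Nf$. Since $Z_{t+N}$ is independent of $Z_{1:t}$ and has mean at most $\epsilon$, we have $\uT^Nf\leq\epsilon$. Hence $\uR(f)\leq\epsilon$.

On the other hand, $A_{kN}f\geq1/N$ when the $k$-th block is active. So for $\lambda\coloneqq1/(2N)$,
\[
\uP\Big(\sup_nA_nf>\lambda\Big)\geq1-\prod_{k=2}^N\Big(1-\frac{\epsilon N}k\Big)\sim\epsilon N\sum_{k=2}^N\frac1k\quad\text{as $\epsilon\to0$}.
\]
The right-hand side is of order $\epsilon\lambda^{-1}\log(1/\lambda)$.\qed
\end{example}

The maximal inequality also allows us to deal with unbounded functions.

\begin{corollary}\label{cor:unbounded}
Let $f\geq0$ be measurable, and assume that there are $p>1$ and $b<\infty$ such that $\uR(\ind{\{f>a\}})\leq ba^{-p}$ for all $a>0$. Then for all $\lambda>0$,
\[
\lim_{J\to\infty}\uP\Big(\sup_nA_n\big(f\ind{\{f>2^J\}}\big)>\lambda\Big)=0,
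\]
and almost surely $\limsup_nA_nf\leq\sup_J\uR(f\wedge2^J)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:maximal}(ii), the event $B_i$ that $\sup_nA_n\ind{\{f>2^i\}}>2^{-i}i^{-2}$ has upper probability $O(2^{-(p-1)i}i^3)$, and this is summable in $i$. Since $f\ind{\{f>2^J\}}\leq\sum_{i\geq J}2^{i+1}\ind{\{f>2^i\}}$, all averages of $f\ind{\{f>2^J\}}$ are at most $\sum_{i\geq J}2i^{-2}$ outside $\bigcup_{i\geq J}B_i$. This proves the first claim. The second follows from it, from $f\leq f\wedge2^J+f\ind{\{f>2^J\}}$, and from Theorem~\ref{thm:maximal}(i).
\end{proof}

\section{Removing the restarts}\label{sec:restart}
We now compare the restart bound with the upper expectations of the original chain. In the following case they coincide.

\begin{theorem}[Ergodic theorem for monotone chains]\label{thm:monotone}
Let $\X$ be partially ordered with a least element $o$. Assume that the chain starts in $o$, and that $\uT$ maps non-decreasing gambles to non-decreasing gambles. Let $f\geq0$ be measurable and non-decreasing, with $\sup_n\uE_n(f^p)<\infty$ for some $p>1$. Then $\uE_n(f)$ is non-decreasing in $n$, and
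\[
\limsup_{n\to\infty}\frac1n\sum_{t=1}^nf(X_t)\leq\lim_{n\to\infty}\uE_n(f)\quad\text{almost surely}.
\]
\end{theorem}

\begin{proof}
For any non-decreasing gamble $g$ we have $\uT g\geq\inf g=g(o)=\uE_1(g)$. Hence $\uS^ng=\uT^ng$ for all $n$, and $\uE_n(g)$ increases to $\uR(g)$. Apply this to $f\wedge2^J$ and $\ind{\{f>a\}}$, and use Corollary~\ref{cor:unbounded}.
\end{proof}

\begin{example}
Consider a recursion $X_{n+1}=\Psi(X_n,Z_n)$ on $\N_0^d$ that starts in $0$, with $\Psi$ non-decreasing in its first argument. Suppose we know only that the conditional distribution of each input $Z_n$, given the past, lies in some fixed set. Then $\uT g(x)$ is the upper expectation of $g(\Psi(x,\cdot))$, so Theorem~\ref{thm:monotone} applies. This covers the single-server queue $X_{n+1}=(X_n+Z_n)^+$ and the ordered workloads of a multi-server queue. For instance, the long-run fraction of time that the workload exceeds a given level is almost surely at most the limit upper probability that it does. No stability condition is needed for this.\qed
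\end{example}

In general, it is enough that the chain can imitate a restart, with some positive probability, from a set that it cannot avoid.

\begin{proposition}\label{prop:compare}
Let $\mathcal{K}$ be a set of non-negative gambles that contains $(\uT g-a)^+$ whenever $g\in\mathcal{K}$ and $a\geq0$. Assume that there are $0<\kappa\leq1$ and a measurable set $C$ such that
\[
\uT g\geq\kappa\,\uE_1(g)\,\ind{C}\quad\text{for all $g\in\mathcal{K}$},
\]
and let $\delta\coloneqq\liminf_t\lE_t(\ind{C})$. Then $\kappa\delta\,\uR(f)\leq\liminf_t\uE_t(f)$ for all $f\in\mathcal{K}$.
\end{proposition}

\begin{proof}
The gambles $G_L$ in \eqref{eq:scheme} belong to $\mathcal{K}$, so
\[
\uT G_L=G_{L+1}+\min\{\uT G_L,\Delta_L\}\geq G_{L+1}+\kappa\Delta_L\ind{C}.
\]
Hence $\uE_{t+1}(G_L)\geq\uE_t(G_{L+1})+\kappa\Delta_L\lE_t(\ind{C})$. By iteration, for $t>N$,
\[
\uE_t(f)\geq\kappa\sum_{L<N}\Delta_L\,\lE_{t-1-L}(\ind{C}).
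\]
Let first $t\to\infty$ and then $N\to\infty$, and use \eqref{eq:sum}.
\end{proof}

\section{Perron--Frobenius-like chains on general state spaces}\label{sec:pf}
We call $\uT$ \emph{countably generated} if the $\sigma$-algebra on $\X$ is countably generated and there are Markov kernels $P_1,P_2,\dots$ such that $\uT g=\sup_jP_jg$ for all gambles $g$. This includes all precise chains on such spaces. It also includes arbitrary sets of transition probabilities on a finite or countable state space, because $\ell^1$ is separable.

We call $\uT$ \emph{Perron--Frobenius-like} if for every gamble $f$, the sequence $\uT^nf$ converges point-wise to a constant $\uE_\infty(f)$. The functional $\uE_\infty$ then satisfies \ref{ue1}--\ref{ue3} and $\uE_\infty\circ\uT=\uE_\infty$. We call it \emph{continuous} if $\uE_\infty(f_j)\downarrow0$ whenever $f_j\downarrow0$. In that case $\uE_\infty(f_j)\to\uE_\infty(f)$ for every uniformly bounded sequence that converges point-wise to $f$, because $\sup_{i\geq j}\lvert f_i-f\rvert\downarrow0$. In particular, \ref{ue4} holds.

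Continuity is automatic for finite $\X$, and also for precise chains, by the Vitali--Hahn--Saks theorem. For countable $\X$ it means that $\uE_\infty$ is tight. \emph{Throughout this section, $\uT$ is countably generated and Perron--Frobenius-like, and $\uE_\infty$ is continuous.}

The \emph{stationary chain} has initial model $\uE_\infty$, and we denote its global models by $\Est$ and $\Pst$. For finitary gambles, $\Est(g\circ\theta)=\Est(g)$. For any process $F\geq0$, and any bounded process $F$, we define the \emph{backward upper expectation}
\begin{equation}\label{eq:backward}
\Eb(F)\coloneqq\lim_{m\to\infty}\lim_{n\to\infty}\Est\Big(\max_{m\leq\ell\leq n}F(X_{n-\ell+1:n})\Big).
\end{equation}
The expression is non-decreasing in $n$ by stationarity, and non-increasing in $m$, so both limits exist. We call $F$ \emph{increasing} if $F(xs)\geq F(s)$ for all $x\in\X$ and $s\neq\square$, so that more history can only raise its value. In that case $\Eb(F)=\sup_n\Est(F(X_{1:n}))$. If $F$ is bounded and increasing, then so is $\uH F$.

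We need the small set theorem for precise chains \cite[Theorem~5.2.1]{MT}. It concerns a Markov kernel $P$ on a countably generated space, and a probability measure $\varphi$ such that $\varphi(B)>0$ implies $\sum_nP^n(x,B)>0$ for all $x$. It states that there are $m\in\N$, $\beta>0$ and a set $D$ with $\varphi(D)>0$ such that $P^m(x,B)\geq\beta\varphi(B\cap D)$ for all $x\in D$ and all measurable $B$.

\begin{lemma}\label{lem:small}
There are a probability measure $\nu$, a measurable set $C$ with $\uE_\infty(\ind{\X\setminus C})\leq\frac12$, and constants $r\in\N$, $0<\kappa\leq1$ and $c<\infty$, such that for all gambles $g\geq0$,
\[
\nu(g)\leq c\,\uE_\infty(g)\quad\text{and}\quad\uT^rg\geq\kappa\,\nu(g)\,\ind{C}.
\]
\end{lemma}

\begin{proof}
Let $P\coloneqq\sum_j2^{-j}P_j$. For gambles $g\geq0$ we have $P^ng\leq\uT^ng$. Moreover, $\{Pg>0\}=\{\uT g>0\}$, and this set depends on $g$ only through $\{g>0\}$. By induction, $\{P^ng>0\}=\{\uT^ng>0\}$ for all $n$.

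The Hahn--Banach theorem provides a linear functional $\varphi\leq\uE_\infty$, which is a probability measure because $\uE_\infty$ is continuous. If $\varphi(B)>0$, then $\uT^n\ind{B}(x)\to\uE_\infty(\ind{B})>0$, so for every $x$ we have $P^n(x,B)>0$ for all large $n$. Take $m$, $\beta$ and $D$ from the small set theorem, and let $\nu\coloneqq\varphi(\cdot\vert D)$ and $c\coloneqq1/\varphi(D)$.

The indicators of the sets $\{P^j(\cdot,D)=0\}$ tend to zero point-wise as $j\to\infty$. By continuity, we can therefore first choose $j$ and then $\eta>0$ such that $C\coloneqq\{P^j(\cdot,D)\geq\eta\}$ satisfies $\uE_\infty(\ind{\X\setminus C})\leq\frac12$. For $x\in C$ and $g\geq0$,
\[
\uT^{j+m}g(x)\geq P^jP^mg(x)\geq\eta\beta\varphi(D)\nu(g).
\]
So we can take $r\coloneqq j+m$ and $\kappa\coloneqq\min\{1,\eta\beta\varphi(D)\}$.
\end{proof}

The next result says that increasing processes that are small in the mean are also small along paths.

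\begin{proposition}\label{prop:small}
Let $\lambda>0$.
\begin{enumerate}[label=\upshape(\roman*),leftmargin=*]
\item If $F_L$ are increasing processes with values in $[0,1]$ and $\Eb(F_L)\to0$, then $\Pst(\limsup_nA_nF_L>\lambda)\to0$ as $L\to\infty$.
\item If $F\geq0$ is increasing and $\Eb(F^p)<\infty$ for some $p>1$, then $\Pst(\limsup_nA_n(F\ind{\{F>2^J\}})>\lambda)\to0$ as $J\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\nu$, $C$, $r$, $\kappa$ and $c$ from Lemma~\ref{lem:small}. Let $\uE_\nu$ and $\uP_\nu$ refer to the chain with initial model $\nu$, and let
\[
A_n^rF\coloneqq\frac1n\sum_{k=0}^{n-1}F(X_{1:1+kr}).
\]

We first prove both statements with $\uP_\nu$ and $\sup_nA_n^r$ in place of $\Pst$ and $\limsup_nA_n$. Consider the imprecise Markov chain $Y_k\coloneqq X_{1:1+(k-1)r}$, whose states are the non-empty situations. Its initial model is $\nu$, on the situations of length one, and its upper transition operator is $\uH^r$. By the backward recursion and Lemma~\ref{lem:basic}(ii), it gives its open events the same upper probability as $\uP_\nu$ does.

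Let $\mathcal{K}$ be the set of bounded non-negative increasing processes, which is closed under $G\mapsto(\uH^rG-a)^+$. For $G\in\mathcal{K}$, let $g$ be its restriction to the situations of length one. Then $G(x_{1:n})\geq g(x_n)$, and therefore
\[
\uH^rG(x_{1:n})\geq\uT^rg(x_n)\geq\kappa\,\nu(g)\,\ind{C}(x_n).
\]
By dominated convergence, $\nu(\uT^t\ind{\X\setminus C})\to\uE_\infty(\ind{\X\setminus C})\leq\frac12$. So Proposition~\ref{prop:compare} applies to the chain $Y$, with the set of situations that end in $C$, and with $\delta\geq\frac12$. As $\uE_\nu(G(X_{1:n}))\leq c\,\Est(G(X_{1:n}))\leq c\,\Eb(G)$, the restart bound of $Y$ satisfies
\[
\uR(G)\leq\frac{2c}\kappa\,\Eb(G)\quad\text{for all $G\in\mathcal{K}$}.
\]
The modified statement (i) now follows from Theorem~\ref{thm:maximal}(ii). The modified statement (ii) follows from Corollary~\ref{cor:unbounded}, because $\ind{\{F>a\}}\in\mathcal{K}$ and $\Eb(\ind{\{F>a\}})\leq a^{-p}\Eb(F^p)$.

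It remains to prove that, for every increasing process $F\geq0$ and every $\lambda>0$,
\begin{equation}\label{eq:transfer}
\Pst\Big(\limsup_nA_nF>2r\lambda\Big)\leq r\,\uP_\nu(O),\quad\text{where }O\coloneqq\Big\{\sup_nA_n^rF>\lambda\Big\}.
\end{equation}
Write $A_nF=\sum_{j=0}^{r-1}A_{n,j}$, where $A_{n,j}$ collects the terms $\frac1nF(X_{1:t})$ with $t+j\equiv1\pmod r$. Define
\[
O_{m,j}\coloneqq\Big\{\sup_{n\geq m}A_{n,j}>2\lambda\Big\},\qquad u_{m,j}(x)\coloneqq\uP(O_{m,j}\vert x),\qquad u_j\coloneqq\inf_mu_{m,j}.
\]
These events are open, so these functions are measurable.

Let $i\geq0$ with $i\equiv j\pmod r$. Since $F(X_{1+i:t+i})\leq F(X_{1:t+i})$, we have $A_{n,j}\circ\theta^i\leq2A^r_{2n}F$ for $n\geq i$. Hence $\theta^{-i}O_{m,j}\subseteq O$ for $m\geq i$, and Lemma~\ref{lem:basic}(ii) gives
\[
\uT^iu_j\leq\uT^iu_{m,j}\leq\uP(O\vert\cdot).
\]
Integrating with respect to $\nu$ and letting $i\to\infty$, we find that $\uE_\infty(u_j)\leq\uP_\nu(O)$.

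Finally, the event on the left of \eqref{eq:transfer} is contained in $\bigcup_jO_{m,j}$ for every $m$. By continuity, $\Pst(O_{m,j})=\uE_\infty(u_{m,j})\to\uE_\infty(u_j)$ as $m\to\infty$. This proves \eqref{eq:transfer}.
\end{proof}

\section{The point-wise ergodic theorem}\label{sec:main}
We are now in a position to prove the main result. For a process $F\geq0$ and $m\in\N$, let
\[
F_m^*(x_{1:n})\coloneqq\max_{m\leq\ell\leq n}F(x_{n-\ell+1:n}),
\]
with value $0$ when $n<m$. This process is increasing, and $\Eb(F_m^*)\downarrow\Eb(F)$.

\begin{theorem}[Point-wise ergodic theorem]\label{thm:main}
Let $\uT$ be countably generated and Perron--Frobenius-like, with continuous $\uE_\infty$. Let $F$ be any bounded process, or any non-negative process with $\Eb((F_1^*)^p)<\infty$ for some $p>1$. Then, in the stationary chain,
\[
\limsup_{n\to\infty}\frac1n\sum_{t=1}^nF(X_{1:t})\leq\Eb(F)\quad\text{almost surely}.
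\]
For bounded $F$, the limit inferior is consequently at least $-\Eb(-F)$ almost surely.
\end{theorem}

\begin{proof}
We begin with an increasing process $F$ with values in $[0,1]$. Let $v\coloneqq\Eb(F)$ and $V_L\coloneqq\uH^LF$, and let $v_L$ be the restriction of $V_L$ to the situations of length one. As $V_L$ is increasing, $V_L(x_{1:n})\geq v_L(x_n)$, and therefore $v_{L+k}\geq\uT^kv_L$ for all $k$. Letting $k\to\infty$, we see that for every $x\in\X$,
\[
\liminf_{L\to\infty}v_L(x)\geq\sup_L\uE_\infty(v_L)=\sup_L\Est(F(X_{1:L+1}))=v.
\]
By continuity, $\epsilon_L\coloneqq\uE_\infty((v-v_L)^+)\to0$.

The process $F_L\coloneqq(V_L-v)^+$ is increasing, takes values in $[0,1]$, and satisfies
\[
F_L(x_{1:n})=V_L(x_{1:n})-v+(v-V_L(x_{1:n}))^+\leq V_L(x_{1:n})-v+(v-v_L(x_n))^+.
\]
Since $\Est(V_L(X_{1:n}))=\Est(F(X_{1:n+L}))\leq v$, it follows that $\Eb(F_L)\leq\epsilon_L\to0$. By Lemma~\ref{lem:lag}, almost surely,
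\[
\limsup_nA_nF\leq\limsup_nA_nV_L\leq v+\limsup_nA_nF_L.
\]
Proposition~\ref{prop:small}(i) now shows that $\Pst(\limsup_nA_nF>v+\lambda)=0$ for every $\lambda>0$. This settles the case of bounded increasing processes.

Next, let $F\geq0$ be increasing with $\Eb(F^p)<\infty$. We have $F\leq F\wedge2^J+F\ind{\{F>2^J\}}$. By the previous case, the limit superior of the averages of the first term is almost surely at most $\Eb(F)$. Letting $J\to\infty$ in Proposition~\ref{prop:small}(ii), we again obtain $\Pst(\limsup_nA_nF>\Eb(F)+\lambda)=0$ for every $\lambda>0$.

Finally, consider a general $F$. If it is bounded, we may add a constant and assume that $F\geq0$. We have $F\leq F_m^*$ in all situations of length at least $m$, and the previous case applies to $F_m^*\leq F_1^*$. Hence $\limsup_nA_nF\leq\Eb(F_m^*)$ almost surely, and we let $m\to\infty$.
\end{proof}

For example, let $\mathcal{W}$ be an arbitrary set of words over a finite state space. The frequency with which a word from $\mathcal{W}$ has just been completed is almost surely bounded by the limiting stationary upper probability of that event. Nothing is required of the lengths or the probabilities of the words.

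For functions of finitely many states, the initial state is irrelevant.

\begin{corollary}\label{cor:window}
Let $\uT$ be as in Theorem~\ref{thm:main}. Let $f$ be a gamble on $\X^q$, or a non-negative measurable function with $\Est(f(X_{1:q})^p)<\infty$ for some $p>1$. Then, from every initial state,
\[
\limsup_{n\to\infty}\frac1n\sum_{t=1}^nf(X_{t:t+q-1})\leq\Est(f(X_{1:q}))\quad\text{almost surely}.
\]
In particular, \eqref{eq:finite} holds for every gamble $f$ on $\X$.
\end{corollary}

\begin{proof}
We may assume that $f\geq0$. Let $B$ be the event that the inequality fails, so $\theta^{-1}B=B$. Apply Theorem~\ref{thm:main} to the increasing process that equals $f(x_{n-q+1:n})$ for $n\geq q$, and $0$ otherwise. This gives $\Pst(B)=0$.

So for any $\epsilon>0$ there is a supermartingale $M$ for the stationary chain with $M(\square)<\epsilon$ and $\liminf_nM(X_{1:n})\geq1$ on $B$. Its restriction $u$ to the situations of length one satisfies $\uE_\infty(u)<\epsilon$. For $k\in\N$, consider the process that equals $1$ in $\square$, $\uT^{k+1-n}u(x_n)$ in $x_{1:n}$ for $1\leq n\leq k$, and $M(x_{k+1:n})$ for $n>k$. It is a supermartingale, and its limit inferior is $1$ on $\theta^{-k}B=B$. Hence $\uP(B\vert x)\leq\uT^ku(x)$ for all $x$, and the right-hand side tends to $\uE_\infty(u)<\epsilon$.
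\end{proof}

Applying the corollary to averages over $q$ consecutive states improves the bound in \eqref{eq:finite} to $\inf_q\Est(A_qf)$. This is a path-wise counterpart, on general state spaces, of the upper expected time averages in Ref.~\cite{TB}.

We end with two examples. The first shows that continuity cannot be dropped, so the Perron--Frobenius-like character alone does not imply \eqref{eq:finite}.

\begin{example}\label{ex:continuity}
Let $\X\coloneqq\{o\}\cup(\N\times\{0,1\})$. From $(m,b)$ the chain moves to $(m-1,b)$, or to $o$ if $m=1$. In $o$ it may stay, or it may pick any $m$ and move to $(m,0)$ or $(m,1)$ with probability $\frac12$ each. Let
\[
\gamma(g)\coloneqq\uT g(o)=\max\Big\{g(o),\sup_m\tfrac12\big[g(m,0)+g(m,1)\big]\Big\}.
\]
Then $\gamma(\uT g)=\gamma(g)$, so $\uT^ng(x)=\gamma(g)$ for every $x$ and all large $n$. The chain is therefore Perron--Frobenius-like, with $\uE_\infty=\gamma$, which is not continuous. The indicator $f$ of $\N\times\{1\}$ has $\uE_\infty(f)=\frac12$. But the compatible process that picks $m=j!$ on its $j$-th visit to $o$ has $\limsup_nA_nf=1$ with probability one.\qed
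\end{example}

The second shows that, unlike in the precise case, we cannot take $p=1$. This phenomenon is known for independent variables under sublinear expectations \cite{Zhang}.

\begin{example}
Let $\X\coloneqq\N_0$, and let every $\uQ(\cdot\vert x)$ be the upper envelope of the distributions $(1-\frac1m)\delta_0+\frac1m\delta_m$, $m\in\N$. This envelope is also $\uE_\infty$, it is continuous, and $f(x)\coloneqq x$ has $\uE_\infty(f)=1$. The compatible process that uses $m=\lceil n\ln(n+1)\rceil$ at time $n$ has $X_n=m$ infinitely often with probability one, and then $\limsup_nA_nf=+\infty$.\qed
\end{example}

\section{Conclusions and discussion}\label{sec:conclusion}
Time averages in any imprecise Markov chain are controlled by a one-time quantity, the restart bound. As a result, the point-wise ergodic theorem needs neither a finite state space, nor a finite memory, nor a rate of convergence. The only assumptions on the chain in Theorem~\ref{thm:main}, apart from countable generation, are convergence and the continuity of the limit. For precise chains the latter is automatic.

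In the precise case, we can extend the stationary chain to negative times, and $\Eb(F)$ becomes the expectation of $\limsup_\ell F(X_{-\ell:0})$. When $F$ is bounded and $F(X_{-\ell:0})$ converges almost surely, the two bounds in Theorem~\ref{thm:main} therefore coincide, and we recover the theorem of Maker and Breiman for these chains.

Our results have three limitations. First, we prove that the exceptional events are null, whereas the finite-state, finite-memory results in Ref.~\cite{CBL} show that they are strictly null. With infinite memory this is unavoidable: $F$ may equal $1$ for ever after some transition with upper probability zero has occurred, and $0$ otherwise, and the set of all paths through a situation is never strictly null \cite{CBL}. Second, as for finite chains \cite{TB}, the limit upper expectation need not be the smallest almost sure bound. Third, we have not identified the weakest integrability condition under which Theorem~\ref{thm:main} holds. Example~\ref{ex:log} suggests that it involves a logarithmic factor.

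\end{document}
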